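\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Commuting matrices and Hilbert schemes of canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
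Craw and Yamagishi proved that if $S$ is a surface with canonical singularities, then $\Hilb^n(S)_\red$ is a normal variety of dimension $2n$ with canonical singularities. Their proof rests on the structure theory of Nakajima quiver varieties. We give a short proof that needs none of that theory. For a Kleinian singularity, a trace identity and a dimension count show that a certain scheme of commuting matrices is a local complete intersection, and the reduced Hilbert scheme is its quotient. An appendix, not needed for this proof, shows that $\Hilb^n(S)$ is reduced for every $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq 1$ and an algebraically closed field $\kk$ of characteristic zero. By a theorem of Fogarty~\cite{Fog}, the Hilbert scheme of $n$ points on a smooth connected surface is smooth and irreducible. Zheng~\cite{Zhe} showed that irreducibility survives when the surface acquires canonical singularities, and Craw and Yamagishi recently proved the following \cite[Theorem~1.1]{CY26}.

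\begin{theorem}[Craw--Yamagishi]\label{thm:main}
If $S$ is a connected quasi-projective surface over $\kk$ with canonical singularities, then $\Hilb^n(S)_\red$ is a normal variety of dimension $2n$, and its singularities are canonical.
\end{theorem}

The purpose of this note is to give a short and direct proof. It also yields the symplectic statement from \cite{CY26}.

\begin{corollary}\label{cor:symplectic}
If moreover $\kk=\mathbb{C}$ and $S$ has symplectic singularities, then so does $\Hilb^n(S)_\red$.
\end{corollary}

Jelisiejew~\cite[Problem~XIII]{Jel} asked whether it is necessary to pass to the reduced scheme. It is shown in \cite{CY26} that it is unnecessary for $n\leq 7$. An additional argument removes this bound; we know of no earlier proof for general $n$.

\begin{theorem}\label{thm:reduced}
For $S$ as in Theorem~\ref{thm:main}, the scheme $\Hilb^n(S)$ is reduced for every $n$.
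\end{theorem}

\subsection{The approach through quiver varieties}
The essential case is $S=\AA^2/\Gamma$ for a finite subgroup $\Gamma\subset\SL(2,\kk)$. Completing a programme begun by Craw, Gammelgaard, Gyenge and Szendr\H{o}i~\cite{CGGS}, the paper \cite{CY26} identifies $\Hilb^n(\AA^2/\Gamma)_\red$ with a quiver variety for a non-generic stability condition. This uses the reducedness theorem of Gan--Ginzburg~\cite{GG}, the decomposition theorem of Crawley-Boevey~\cite{CB02}, the description of chambers and flops by Bellamy--Craw~\cite{BC}, and moduli spaces for a cornered algebra. Normality is then imported from Bellamy--Schedler~\cite{BS}, who build on \cite{CB03}.

We use none of these results, nor Zheng's theorem. Apart from the case of smooth surfaces, the proof of Theorem~\ref{thm:main} quotes only textbook facts, the main ones being listed in Section~\ref{sec:quoted}.

\subsection{Sketch of the proof}
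Let $V$ be the sum of $n$ copies of the regular representation of $\Gamma$, and let $G$ be its automorphism group. Let $Y$ parametrise equivariant $\kk[x,y]$-module structures on $V$ together with a generator of $V^\Gamma$ over $\kk[x,y]^\Gamma$. There is a natural map $\phi\colon Y\to\Hilb^n(\AA^2/\Gamma)$, and the proof has three steps.
\begin{enumerate}
\item The identity $\tr(B_x^d[B_x,B_y])=0$ and its polarisations make $n$ of the equations of $Y$ redundant.
\item The subschemes of length $m$ at the singular point have preimage of codimension at least $m$ in $Y$. This is linear algebra: a subspace of a symplectic space on which the form has small rank cannot be large. Together with (1), it shows that $Y$ is a reduced local complete intersection.
\item The map $\phi$ is surjective, and every $G$-invariant function on $Y$ comes from the Hilbert scheme.
\end{enumerate}
The Hilbert scheme is visibly normal where $m\leq 1$. Functions on $Y$ extend across the locus $m\geq 2$ by (2), so by (3) the same holds downstairs, and normality follows. Step (2) also shows that the Hilbert--Chow morphism is crepant, which gives canonical singularities.

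Several ideas are borrowed. The scheme $Y$ is the semistable locus used in \cite{CGGS,CY26}, written in terms of matrices. The use of generators for invariants in (3), and the reduction to Kleinian singularities by completion, follow \cite{CY26}. Surjectivity comes from a bound on dimension vectors, as in \cite{CGGS}. The trace syzygies in (1) are familiar for the commuting variety~\cite{Hre}, and (2) adapts the isotropy of Lusztig's nilpotent variety \cite[\S12]{Lus91}. Proving normality by passing to a complete intersection is the method of Kraft--Procesi~\cite{KP}, in the form given to it by Crawley-Boevey~\cite{CB03}. What we add is the observation that, on the locus where a generator exists, these ideas combine into a complete argument with no stability conditions or moment map theory.

\medskip
\noindent\textbf{Notation.}
Write $R=\kk[x,y]$ and $L=\kk x\oplus\kk y$. From Section~\ref{sec:Y} onwards, $\Gamma\subset\SL(2,\kk)$ is a nontrivial finite subgroup; it acts freely on $\AA^2\setminus\{0\}$. Put $A=R^\Gamma$ and $e=|\Gamma|^{-1}\sum_{\gamma}\gamma$, and let $\bar f\in A$ be the average of $f\in R$. The irreducible representations are $\rho_0,\dots,\rho_r$, with $\rho_0$ trivial and $\delta_i=\dim\rho_i$. A \emph{module}, without qualification, is a finite-dimensional module over the skew group algebra $R\rtimes\Gamma$.

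\section{Formal neighbourhoods and trace invariants}

\subsection{Quoted results}\label{sec:quoted}
We use the following standard facts.
\begin{enumerate}
\item[(a)] For a smooth irreducible quasi-projective surface $S$, the scheme $\Hilb^n(S)$ is smooth and irreducible of dimension $2n$ \cite{Fog}, and $\Hilb^n(S)\to\Sym^n(S)$ is crepant \cite[\S7.4]{BK}.
\item[(b)] A canonical surface is normal and Gorenstein, and each of its closed points is formally isomorphic to $0\in\AA^2/\Gamma$ for a finite, possibly trivial, subgroup $\Gamma\subset\SL(2,\kk)$ \cite[\S4.2]{KM}.
\item[(c)] For local rings of schemes of finite type over $\kk$, completion commutes with reduction, and it preserves and reflects normality and reducedness \cite[7.8.3]{EGA}.
\item[(d)] Rational singularities pass to products and to finite quotients. A normal variety with Cartier canonical divisor has rational singularities if and only if it has canonical singularities \cite[5.13, 5.24]{KM}.
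\end{enumerate}

\subsection{Two elementary lemmas}
\begin{lemma}\label{lem:local}
Let $Z$ be a subscheme of length $n$ in a canonical surface $S$, with connected components $Z_j$ of length $m_j$ supported at $p_j$. Identify $p_j\in S$ formally with $0\in\AA^2/\Gamma_j$. Then $\Hilb^n(S)$ at $Z$ and $\prod_j\Hilb^{m_j}(\AA^2/\Gamma_j)$ at $(Z_j)_j$ have isomorphic complete local rings.
\end{lemma}
\begin{proof}
An embedded deformation of $Z$ over a local Artin algebra $T$ is a disjoint union of deformations of the $Z_j$. The maximal ideal of $p_j$ is nilpotent on the $j$-th one, so this is the same thing as a $T$-flat quotient of $\widehat{\OO}_{S,p_j}\otimes T$ lifting $\OO_{Z_j}$. Hence the two rings pro-represent the same functor.
\end{proof}

The next lemma is a form of the first fundamental theorem of invariant theory; compare \cite{Lus98}.

\begin{lemma}\label{lem:FFT}
Let $V$ be a finite-dimensional vector space, let $\Lambda\subseteq\End(V)$ be a semisimple unital subalgebra, and let $\Lambda'$ be its commutant. The polynomial functions of two endomorphisms of $V$ that are invariant under conjugation by the units of $\Lambda'$ are generated by traces of words in the two endomorphisms and elements of $\Lambda$.
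\end{lemma}
\begin{proof}
By polarisation it suffices to treat multilinear invariants of endomorphisms $B_1,\dots,B_d$. These have the form $\tr\big(\theta\circ(B_1\otimes\dots\otimes B_d)\big)$, where $\theta\in\End(V^{\otimes d})$ commutes with $h^{\otimes d}$ for every unit $h\in\Lambda'$. The operators $h^{\otimes d}$ span the symmetric tensors in $(\Lambda')^{\otimes d}$, which form the commutant of the semisimple algebra $\Lambda^{\otimes d}\rtimes\mathfrak S_d$. By the double commutant theorem, $\theta$ is a linear combination of operators $(\lambda_1\otimes\dots\otimes\lambda_d)\sigma$ with $\lambda_j\in\Lambda$ and $\sigma\in\mathfrak S_d$. Each of these gives a product of traces of words, one for each cycle of $\sigma$.
\end{proof}

\section{Equivariant commuting matrices}\label{sec:Y}

We define the scheme $Y$ and carry out steps (1) and (2). Put
\[
V=(\kk\Gamma)^{\oplus n},\qquad V_0=V^\Gamma,\qquad \g=\End_\Gamma(V),\qquad E=\Hom_\Gamma(L,\End V).
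\]
Let $G$ be the group of units of $\g$, and let $g=\dim G$. Then $\dim V_0=n$, and $\dim E=2g$ because $\End V$ is a multiple of the regular representation. We regard $B\in E$ as a pair of matrices $(B_x,B_y)$. Since $\Gamma\subset\SL(2,\kk)$, the commutator $\mu(B)=[B_x,B_y]$ lies in $\g$.

The zero scheme $C\subset E$ of $\mu$ parametrises module structures on the representation $V$, and each of these makes $V_0$ into an $A$-module. Define the open subscheme
\[
Y=\{(B,u)\in C\times V_0\mid Au=V_0\}.
\]
Sending $(B,u)$ to the annihilator of $u$ in $A$ gives a $G$-invariant morphism
\[
\phi\colon Y\longrightarrow H:=\Hilb^n(\AA^2/\Gamma).
\]
Let $Y_m\subset Y$ be the locus where the $A$-module $V_0$ has length $m$ at the singular point. The union of the $Y_{m'}$ with $m'\geq m$ is closed, since it is pulled back from a closed subset of $\Sym^n(\AA^2/\Gamma)$.

\subsection{Counting equations}
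\begin{lemma}\label{lem:equations}
The scheme $Y$ is locally cut out in $E\times V_0$ by $g-n$ equations.
\end{lemma}
\begin{proof}
For $f\in R$ and $B\in E$, let $f(B)$ be obtained by substituting $B_x,B_y$ into the symmetrisation of $f$. Thus $f\mapsto f(B)$ is the linear map with $\ell^d\mapsto B(\ell)^d$ for all $\ell\in L$ and $d\geq0$. It is $\Gamma$-equivariant, so $f(B)\in\g$ for $f\in A$. For all $f\in R$ and $B\in E$ we have
\begin{equation}\label{eqn:syzygy}
\tr\big(f(B)\,\mu(B)\big)=0.
\end{equation}
Indeed, by linearity we may take $f=\ell^d$ with $\ell\neq0$. Then $\mu(B)=[B(\ell),B(\ell')]$ for a suitable $\ell'\in L$, and \eqref{eqn:syzygy} follows from cyclicity of the trace.

Given a point of $Y$, choose $f_1,\dots,f_n\in A$ such that $f_1(B)u,\dots,f_n(B)u$ is a basis of $V_0$ at that point. Let $\Omega\subset E\times V_0$ be the open set on which it remains a basis. On $\Omega$ the elements $f_j(B)\in\g$ are linearly independent. The trace form on $\g$ is nondegenerate, so their orthogonal complement is a subbundle of $\Omega\times\g$ of rank $g-n$. By \eqref{eqn:syzygy}, $\mu$ is a section of this subbundle, and its zero scheme is $Y\cap\Omega$.
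\end{proof}

\subsection{Counting dimensions}
The form $\omega(B,B')=\tr(B_xB'_y-B_yB'_x)$ on $\Hom(L,\End V)$ is symplectic and $\Gamma$-invariant, so it is symplectic on the fixed subspace $E$. For $\xi\in\g$, cyclicity of the trace gives $\omega([\xi,B],B')=\tr(\xi\,d\mu_B(B'))$. Hence the Zariski tangent space to $C$ at $B$ is
\begin{equation}\label{eqn:tangent}
T_BC=[\g,B]^\perp.
\end{equation}

\begin{lemma}\label{lem:dimension}
We have $\dim Y_m\leq g+2n-m$.
\end{lemma}
\begin{proof}
A simple module is supported on a single $\Gamma$-orbit. It is therefore either some $\rho_i$, with $x,y$ acting as zero, or the coordinate ring of a free orbit $\Gamma p$. In the second case it is the space of functions on $\Gamma$, with $\ell\in L$ acting as multiplication by $\gamma\mapsto\ell(\gamma p)$. Note that this formula is linear in $p\in\AA^2$.

At a point of $Y_m$, exactly $n-m$ composition factors of $V$ are of the second kind. Split a composition series $\Gamma$-equivariantly. There are finitely many possibilities for the sequence of underlying representations of the factors. Hence the image of $Y_m$ in $C$ is covered by finitely many sets $G\cdot(C\cap P)$, where $P\subset E$ is a linear space of block upper triangular pairs whose diagonal blocks depend linearly on $(p_1,\dots,p_{n-m})\in(\AA^2)^{n-m}$. The trace of a product of block upper triangular matrices depends only on the diagonal blocks, so $\omega|_P$ has rank at most $2(n-m)$.

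Let $Z$ be a reduced irreducible component of $C\cap P$, and let $B\in Z$ be general. By generic smoothness, $G\cdot Z$ has the same dimension as
\[
T:=[\g,B]+T_BZ\subseteq T_BC.
\]
By \eqref{eqn:tangent}, the subspace $[\g,B]$ lies in the radical of $\omega|_T$. Since $T_BZ\subseteq P$, the rank of $\omega|_T$ is at most $2(n-m)$. Its radical lies in $T^\perp$, so
\[
\dim T\leq 2(n-m)+(2g-\dim T).
\]
Thus $\dim G\cdot Z\leq g+n-m$, and the choice of $u$ adds at most $n$.
\end{proof}

\begin{proposition}\label{prop:Y}
The scheme $Y$ is reduced and Cohen--Macaulay of pure dimension $g+2n$, and $Y_m$ has codimension at least $m$. In particular, $Y_0$ is dense.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:equations}, every component of $Y$ has dimension at least $(2g+n)-(g-n)=g+2n$. Lemma~\ref{lem:dimension} gives equality, together with the bound on codimensions. So $Y$ is a local complete intersection, and hence Cohen--Macaulay.

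For reducedness it now suffices to show that $Y_0$ is smooth. At a point $(B,u)\in Y_0$, every composition factor of $V$ is a regular representation. As $V/Ru$ has no invariants, it is zero. An element of $\g$ that commutes with $B$ is therefore determined by its value on $u$, which lies in $V_0$. Hence $\dim[\g,B]\geq g-n$, and by \eqref{eqn:tangent} the tangent space to $Y$ has dimension at most $g+2n$.
\end{proof}

\section{The Hilbert scheme of a Kleinian singularity}

We now carry out step (3) and deduce normality.

\subsection{Surjectivity}
Let $c_{ij}$ be the multiplicity of $\rho_i$ in $L\otimes\rho_j$. The matrix $(c_{ij})$ is symmetric because $L$ is self-dual, and the graph it defines is connected because $L$ is faithful. Since $L\otimes\kk\Gamma\cong(\kk\Gamma)^{\oplus2}$, we have $\sum_jc_{ij}\delta_j=2\delta_i$.

\begin{lemma}\label{lem:max}
If $w_0=n$ and $2w_i\leq\sum_jc_{ij}w_j$ for all $i\neq0$, then $w_i\leq n\delta_i$ for all $i$.
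\end{lemma}
\begin{proof}
For $i\neq0$, the ratio $w_i/\delta_i$ is at most a weighted average of the ratios at the neighbours of $i$. So if the largest ratio is attained at $i$, it is attained at every neighbour. By connectedness it is attained at $0$, where it equals $n$.
\end{proof}

\begin{lemma}\label{lem:surjective}
The morphism $\phi$ is surjective.
\end{lemma}
\begin{proof}
Let $I\subset A$ be an ideal of colength $n$. There are modules $W$ with $W^\Gamma\cong A/I$ as $A$-modules, such as $R/IR$. Choose one of least dimension, and let $w_i$ be the multiplicity of $\rho_i$ in it. Consider the $\Gamma$-equivariant Koszul complex
\[
W\xrightarrow{\ \alpha\ }L\otimes W\xrightarrow{\ \beta\ }W,\qquad
\alpha(v)=x\otimes yv-y\otimes xv,\qquad \beta(\ell\otimes v)=\ell v.
\]
Both $\ker\alpha$ and $\operatorname{coker}\beta$ are killed by $x$ and $y$. If either contained $\rho_i$ with $i\neq0$, then $\rho_i$ would be a submodule or a quotient of $W$. Removing it would not change $W^\Gamma$, contrary to minimality. So on $\rho_i$-isotypic parts, $\alpha$ is injective and $\beta$ is surjective, which gives $2w_i\leq\sum_jc_{ij}w_j$ for $i\neq 0$.

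By Lemma~\ref{lem:max}, we can add to $W$ nontrivial irreducible representations, with $x,y$ acting as zero, until it becomes isomorphic to $V$ as a representation. With $u=1\in A/I$, this gives a point of $Y$ over $I$.
\end{proof}

\subsection{Invariant functions}
For a tuple $\mathbf f=(f_1,\dots,f_n)$ in $A$ with $f_1=1$, let $H_{\mathbf f}\subset H$ be the open set where $\mathbf f$ is a basis of $A/I$. These are the usual affine charts of $H$. Their coordinates are the entries of the matrices of multiplication by elements of $A$ in the basis $\mathbf f$.

\begin{lemma}\label{lem:invariants}
Pullback along $\phi$ is an isomorphism $\kk[H_{\mathbf f}]_\red\to\kk[\phi^{-1}(H_{\mathbf f})]^G$.
\end{lemma}
\begin{proof}
Since $\phi$ is surjective and $Y$ is reduced, the kernel of pullback on $\kk[H_{\mathbf f}]$ is the nilradical. It remains to show that every invariant is a pullback.

Write $G=\GL(V_0)\times K$, and fix a basis $b_1,\dots,b_n$ of $V_0$. Let $Y_{\mathbf f}\subset Y$ be defined by $f_ju=b_j$ for all $j$. As this forces $u=b_1$, we may view $Y_{\mathbf f}$ as a closed subscheme of $\End(V)^2$. We have $\phi^{-1}(H_{\mathbf f})\cong\GL(V_0)\times Y_{\mathbf f}$, so the ring of invariants is $\kk[Y_{\mathbf f}]^K$. Since $K$ is reductive, this is a quotient of $\kk[\End(V)^2]^K$.

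Let $\Lambda\subset\End(V)$ be the semisimple algebra generated by $\Gamma$ and $\End(V_0)=e\End(V)e$. The unit group of its commutant is generated by $K$ and the scalars. By Lemma~\ref{lem:FFT}, the ring $\kk[Y_{\mathbf f}]^K$ is generated by traces of words in $B_x$, $B_y$ and elements of $\Gamma$ and $\End(V_0)$. On $C$, any word in $B_x$, $B_y$ and $\Gamma$ alone is a linear combination of operators $f\gamma$ with $f\in R$ and $\gamma\in\Gamma$.

Suppose first that the word involves an element of $\End(V_0)$. After rotating the word, its trace becomes a linear combination of traces on $V_0$ of products of constant matrices and operators $ef\gamma e=\bar fe$. On $Y_{\mathbf f}$, the matrix of $\bar f\in A$ in the basis $(b_j)$ is its matrix on $A/I$ in the basis $\mathbf f$. So the trace is a pullback from $H_{\mathbf f}$.

It remains to treat $\tr(f\gamma)$. At a point of $Y_0$, an element $\gamma\neq1$ fixes no point in the support of $V$, so $\tr(f\gamma)=0$. Since $Y$ is reduced and $Y_0$ is dense, this holds on all of $Y$. Consequently $\tr(f)=|\Gamma|\tr(fe)$, and the previous paragraph applies because $e\in\End(V_0)$.
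\end{proof}

\subsection{Normality}
\begin{theorem}\label{thm:kleinian}
The scheme $H_\red$ is a normal variety of dimension $2n$. The locus $H_{\mathrm{punct}}$ of subschemes supported at the singular point has dimension at most $2n-2$.
\end{theorem}
\begin{proof}
Since $\phi$ is surjective and $Y_0$ is dense, the open set $\Hilb^n((\AA^2/\Gamma)_\reg)$ is dense in $H$. So $H$ is irreducible of dimension $2n$ by~(a).

Let $H'\subset H$ be the open set of subschemes having length at most one at the singular point. By Lemma~\ref{lem:local} and (a), at each point $H'$ is formally either smooth or the product of $\AA^2/\Gamma$ with a smooth variety. So $H'$ is normal by~(c).

Take a nonempty chart $H_{\mathbf f}$ and a regular function $s$ on $H_{\mathbf f}\cap H'$. By Proposition~\ref{prop:Y}, the scheme $Y$ is Cohen--Macaulay and the complement of $\phi^{-1}(H')$ has codimension at least two. Hence $\phi^*s$ extends uniquely to $\phi^{-1}(H_{\mathbf f})$, and the extension is $G$-invariant by uniqueness. By Lemma~\ref{lem:invariants} it comes from a function on $(H_{\mathbf f})_\red$, which extends $s$ because $\phi$ is surjective. Thus $\kk[H_{\mathbf f}]_\red$ is the ring of regular functions on the normal variety $H_{\mathbf f}\cap H'$, and so it is integrally closed.

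Finally, every fibre of $\phi$ has dimension at least $(g+2n)-2n=g$, while $\phi^{-1}(H_{\mathrm{punct}})=Y_n$ has dimension at most $g+n$. So $\dim H_{\mathrm{punct}}\leq n$, which suffices for $n\geq2$. For $n=1$ the locus is a point.
\end{proof}

\section{From Kleinian singularities to canonical surfaces}

Let $S$ be as in Theorem~\ref{thm:main}. Write $X=\Hilb^n(S)_\red$, $U=\Hilb^n(S_\reg)$ and $\Sigma=\Sym^n(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, Theorem~\ref{thm:kleinian}, (a) and (c), the scheme $X$ is formally isomorphic at each closed point to a product of normal varieties of total dimension $2n$. So $X$ is normal of pure dimension $2n$.

Let $p_1,\dots,p_l$ be the singular points of $S$. The subschemes having length $m_j$ at $p_j$ for each $j$ are parametrised by the product of $\Hilb^{n-\sum m_j}(S_\reg)$ with the punctual loci at the $p_j$. The latter depend only on the completions $\widehat{\OO}_{S,p_j}$, so by Theorem~\ref{thm:kleinian} they have dimension at most $2m_j-2$ whenever $m_j>0$. Hence
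\begin{equation}\label{eqn:codim}
\dim(X\setminus U)\leq 2n-2.
\end{equation}
In particular $U$ is dense. The surface $S$ is connected and normal, hence irreducible, so $U$ is irreducible by (a). Thus $X$ is a normal variety of dimension $2n$.

Next we check that $\Sigma$ is canonical. Any finite subset of $S$ has a neighbourhood on which $\omega_S$ has a generator $\eta$. The form $\mathrm{pr}_1^*\eta\wedge\dots\wedge\mathrm{pr}_n^*\eta$ is $\mathfrak S_n$-invariant. Since $S^n\to\Sigma$ is \'etale in codimension one, this form descends to a local generator of $\omega_\Sigma$. So $K_\Sigma$ is Cartier, and $\Sigma$ has rational, hence canonical, singularities by~(d).

The Hilbert--Chow morphism $\pi\colon X\to\Sigma$ is proper and birational. The equality $K_X=\pi^*K_\Sigma$ holds on $U$ by (a), and therefore on $X$ by \eqref{eqn:codim}. In particular $K_X$ is Cartier. Any resolution $\nu\colon\widetilde X\to X$ also resolves $\Sigma$, so
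\[
K_{\widetilde X}-\nu^*K_X=K_{\widetilde X}-(\pi\nu)^*K_\Sigma
\]
is effective. Hence $X$ has canonical singularities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symplectic}]
We argue as in \cite{CY26}. The symplectic form on $S_\reg$ induces one on $U$ \cite[Proposition~5]{Bea83}. By \eqref{eqn:codim}, it extends to a closed nondegenerate form on $X_\reg$. Generically it agrees with the form on $\Sigma$, which has symplectic singularities by \cite[Proposition~2.4]{Bea00}. It is therefore regular on any resolution of $X$.
\end{proof}

\appendix
\section{Reducedness for all $n$}

This appendix proves Theorem~\ref{thm:reduced}; nothing above depends on it. Let $D$ be the coordinate ring of the scheme of $A$-module structures on $V_0=\kk^n$. It is generated by the entries of the universal matrices $[f]$ for $f\in A$. We grade it by giving these entries the degree of $f$ when $f$ is homogeneous.

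\begin{proposition}\label{prop:injective}
The homomorphism $D\to\kk[C]$ given by restricting modules to $V_0$ is injective.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}, given Proposition~\ref{prop:injective}]
Let $M\subset\Spec(D)\times V_0$ be the open subscheme where the vector generates $V_0$. Its preimage in $C\times V_0$ is the reduced scheme $Y$. The map $D\otimes\kk[V_0]\to\kk[C\times V_0]$ is injective and stays so after localisation, so $M$ is reduced. Since $M$ is the frame bundle of the tautological bundle on $H$, the scheme $H$ is reduced. The general case follows from Lemma~\ref{lem:local}, (a) and (c).
\end{proof}

To prove the proposition we enlarge $V$, and then shrink it again. Large dimension vectors are used for a related purpose by Bertsch--Gammelgaard~\cite{BG}.

We use the standard dictionary with quivers \cite[\S3]{CBH}. The McKay quiver $Q$ has $c_{ij}$ arrows from $j$ to $i$. It is the double of an extended Dynkin graph and has no loops. Let $\mu_i=\sum\pm aa^*$, summed over the arrows $a$ with head $i$, be the preprojective relation at $i$. There is a graded multiplicative linear map $\kk Q\to R\rtimes\Gamma$ that kills every $\mu_i$ and takes the span of the paths from $0$ to $0$ onto $Ae$. For a dimension vector $w$ with $w_0=n$, the subscheme $C_w\subset\Rep(Q,w)$ defined by the $\mu_i$ parametrises module structures on $\bigoplus_i\rho_i^{\oplus w_i}$. In particular $C=C_{n\delta}$. Restriction to $V_0$ gives a graded map $\psi_w\colon D\to\kk[C_w]$.

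Let $F_w$ be the ring of invariants of $\prod_{i\neq0}\GL(w_i)$ on $\Rep(Q,w)$, and let $J_w$ be the kernel of $F_w\to\kk[C_w]$. We need three facts from the classical invariant theory of $\GL$ \cite[Chapters~5 and~12]{GW}; see also \cite{Lus98,CY23}.
\begin{enumerate}
\item[(i)] The ring $F_w$ is generated by the entries of the matrices $B_p$ for nontrivial paths $p$ from $0$ to $0$, and by the traces $\tr B_q$ for nontrivial cycles $q$. It suffices to take paths $p$ that meet $0$ only at their ends, and cycles $q$ that avoid $0$, up to rotation.
\item[(ii)] If $w_i\geq d$ for all $i\neq0$, this smaller set of generators has no relations of degree at most $d$. Indeed, distinct monomials polarise to nonzero sums over disjoint sets of complete contractions. These contractions are linearly independent, because $\kk\mathfrak S_m$ acts faithfully on $(\kk^{w_i})^{\otimes m}$ for $m\leq w_i$.
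\item[(iii)] The ideal $J_w$ is generated by the entries of the $B_{p\mu_ip'}$, where $p\mu_ip'$ runs from $0$ to $0$, and by the traces $\tr B_{p\mu_i}$. To see this, add a loop at each vertex. By reductivity, every element of $J_w$ arises from an invariant that is linear in the loops by substituting $\mu_i$ for the loop at $i$. Now apply (i) to the enlarged quiver.
\end{enumerate}

\begin{lemma}\label{lem:large}
If $w_i\geq d$ for all $i\neq0$, then $\psi_w$ is injective in degrees at most $d$.
\end{lemma}
\begin{proof}
Define a linear map $\tau\colon R\rtimes\Gamma\to A$ by $\tau(f)=|\Gamma|\bar f$ and $\tau(f\gamma)=0$ for $f\in R$ and $\gamma\neq1$. It vanishes on commutators, since $f\gamma(f')$ and $f'\gamma^{-1}(f)$ have the same average. Moreover $\tau(fe)=f$ for $f\in A$. Viewed on $\kk Q$, the map $\tau$ is therefore invariant under rotation of cycles, multiplicative on paths from $0$ to $0$, and zero on the ideal generated by the $\mu_i$.

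By (i) and (ii), there is a ring homomorphism $\sigma\colon F_w\to D/D_{>d}$ given on the smaller set of generators by
\[
\sigma(B_p)=[\tau(p)],\qquad \sigma(\tr B_q)=\tr\,[\tau(q)].
\]
By the properties of $\tau$, these formulas then hold for all nontrivial paths $p$ from $0$ to $0$ and all nontrivial cycles $q$. So $\sigma(J_w)=0$ by (iii).

If $p$ is a combination of paths mapping to $fe$, where $f\in A$ is homogeneous of positive degree, then $\psi_w([f])=B_p$ and $\sigma(B_p)=[f]$. Thus $\psi_w$ takes values in $F_w/J_w$, and $\sigma\psi_w$ is the projection $D\to D/D_{>d}$.
\end{proof}

The computation in the next proof is a known property of square-zero matrices; compare \cite{Str}.

\begin{lemma}\label{lem:shrink}
Suppose that $2w_i>\sum_jc_{ij}w_j$ for some $i\neq0$, and let $w'$ be obtained from $w$ by lowering $w_i$ by one. Then $\ker\psi_{w'}=\ker\psi_w$.
\end{lemma}
\begin{proof}
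Embed $\Rep(Q,w')$ in $\Rep(Q,w)$ by extending by zero. By (i) and (iii), restriction $F_w\to F_{w'}$ is surjective and maps $J_w$ onto $J_{w'}$. We show that its kernel lies in $J_w$. It then follows that $F_w/J_w\cong F_{w'}/J_{w'}$, compatibly with $\psi_w$ and $\psi_{w'}$.

Put $m=w_i$. Collect the arrows leaving and entering $i$ into maps $\alpha\colon\kk^m\to N$ and $\beta\colon N\to\kk^m$, where $\dim N=\sum_jc_{ij}w_j<2m$. Choose signs so that the relation $\mu_i$ reads $\beta\alpha=0$. By (i), an element of $F_w$ is a polynomial in the entries of $\alpha\beta\in\End(N)$ and of the arrows not meeting $i$. If it restricts to zero, this polynomial vanishes on all matrices in $\End(N)$ of rank less than $m$, whatever the other arrows are. As generic determinantal ideals are prime, the element lies in the ideal generated by the $m\times m$ minors of $\alpha\beta$.

These minors are the coordinates of $\zeta=\wedge^m\alpha\otimes\wedge^m\beta$, a function with values in $\wedge^mN\otimes\wedge^mN^*$. Consider the contraction
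\[
\wedge^mN\otimes\wedge^mN^*\longrightarrow\wedge^{m-1}N\otimes\wedge^{m-1}N^*.
\]
It takes $\zeta$ to a sum of multiples of entries of $\beta\alpha$, and so to zero over $\kk[C_w]$. On the other hand, up to sign it is the lowering operator for the Lefschetz action of $\mathfrak{sl}_2$ on $\wedge(N\oplus N^*)$, applied in weight $2m-\dim N>0$. It is therefore injective, and $\zeta$ vanishes over $\kk[C_w]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:injective}]
Fix $d$, and start with $w_0=n$ and $w_i=d$ for $i\neq0$. By Lemma~\ref{lem:large}, $\psi_w$ is injective in degrees at most $d$. Apply Lemma~\ref{lem:shrink} for as long as possible. We reach a vector $w$ with the same property that satisfies the hypothesis of Lemma~\ref{lem:max}, so $w\leq n\delta$. Extension by zero embeds $C_w$ in $C$, so $\psi_w$ factors through $D\to\kk[C]$. The latter graded map is thus injective in degrees at most $d$, and $d$ was arbitrary.
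\end{proof}

\end{document}
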